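\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\G{\mathbb{G}}
\def\phi{\varphi}

\begin{document}
\title{On $n$-dimensional families of lines that can be projected to $\G(1,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14M15, 14N05; Secondary 14N07, 53A20}
\keywords{Grassmannian of lines, isomorphic projection, entry locus, second fundamental form, focal point}

\begin{abstract}
We study smooth nondegenerate $n$-dimensional subvarieties of $\G(1,N)$ that project isomorphically to $\G(1,n+1)$. Arrondo conjectured that for $N=2n+1$ the only one is the Veronese variety. We show that this is true for $n\leq4$ and false for every $n\geq5$. We prove the sharp bound $N+1\leq\lfloor (n+5)^2/8\rfloor$ and classify the varieties that attain it: they are the families of lines contained in one ruling of certain Segre varieties.
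\end{abstract}
\maketitle

\section*{Introduction}
A smooth variety of dimension $n$ usually acquires double points when it is projected to a space of dimension $2n$. Severi proved that the Veronese surface is the only exception among the nondegenerate surfaces of $\PP^5$. Zak proved that a smooth nondegenerate $n$-fold in $\PP^N$, $n\geq2$, that projects isomorphically to $\PP^{2n}$ has $N\leq n(n+3)/2$, with equality only for the quadratic Veronese variety (\cite{Z}; see also \cite{Ad}).

The Grassmannian $\G(1,n+1)$ also has dimension $2n$, and the same problem arises for families of lines. A subvariety $X\subset\G(1,N)$ of dimension $n$ is {\em nondegenerate} if its lines span $\PP^N$. We call it {\em projectable} if some linear projection $\PP^N\dashrightarrow\PP^{n+1}$ induces an embedding of $X$ in $\G(1,n+1)$. The basic example is the {\em Veronese variety}, that is, $\PP^n$ embedded in $\G(1,2n+1)$ by $\mathcal O(1)^{\oplus2}$. Arrondo proposed the following (\cite{A96}, \cite[Conjecture 0.1]{A99}).

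\begin{conj}
For every $n\geq1$, the Veronese variety is the only smooth nondegenerate projectable subvariety of dimension $n$ of $\G(1,2n+1)$.
\end{conj}

The case $n=2$ is due to Arrondo and Sols \cite{AS}. In \cite{A99} the conjecture is proved for $n\leq3$. It is also proved there for all $n$ when $X$ is {\em uncompressed}, which means that its lines sweep a variety of dimension $n+1$. Arrondo, Sierra and Ugaglia \cite{ASU} extended the classification of uncompressed varieties to $N=2n$; see \cite[\S4]{MaT} for a recent survey. To our knowledge the compressed case has remained open for $n\geq4$, and no compressed projectable variety with $N\geq n+3$ was known.

Let $U$ and $B$ be vector spaces of dimensions $r+1$ and $s+1$, with $r,s\geq1$. The lines contained in one ruling of the Segre variety $\PP(U)\times\PP(B)$ form a smooth nondegenerate family
$$X_{r,s}=\{E\otimes b\ :\ E\subset U,\ \dim E=2,\ [b]\in\PP(B)\}\cong\G(1,r)\times\PP^s,$$
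for which
$$n=2r+s-2,\qquad N+1=(r+1)(s+1).$$
The Veronese variety is $X_{1,n}$. The varieties $X_{r,1}$, which have $N=n+2$, appear in \cite[Example 4.2]{A99}.

\begin{thm}\label{thm:ex}
The variety $X_{r,s}$ is projectable for all $r,s\geq1$.
\end{thm}

Our main result is a converse for families with large span. It makes no assumption on the variety swept by the lines.

\begin{thm}\label{thm:main}
Let $X\subset\G(1,N)$ be a smooth irreducible nondegenerate projectable variety of dimension $n\geq2$. If $N>(n+4)^2/8$, then $X$ is the birational image, under a linear projection, of a variety $X_{r,s}$ with $2r+s-2=n$.
\end{thm}

These two theorems give the analogue of Zak's theorem for Grassmannians of lines, and they decide the conjecture in every dimension.

\begin{thm}\label{thm:bound}
Let $X\subset\G(1,N)$ be a smooth irreducible nondegenerate projectable variety of dimension $n\geq2$. Then
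$$N+1\leq\left\lfloor\frac{(n+5)^2}{8}\right\rfloor .$$
Equality holds if and only if $X$ is projectively equivalent to $X_{r,s}$, with $2r+s-2=n$ and $|4r-1-n|\leq2$. Such a pair $(r,s)$ exists for every $n\geq2$.
\end{thm}

\begin{thm}\label{thm:conj}
Arrondo's conjecture is true for $n\leq4$ and false for every $n\geq5$. For $n=5$ the only counterexample is $X_{2,3}\cong\PP^2\times\PP^3\subset\G(1,11)$.
\end{thm}

We replace $X$ by the cone $F$ of the frames of its lines and study the ordinary secant variety of $F$. The outline then follows the theory of defective varieties: connectedness is used to compare secants with tangents (\cite{FH}, \cite{Z}), and tangential projections and contact loci are used to reach the extremal cases (\cite{GH}, \cite{CC}). Since $F$ is singular in general, Zak's theorems do not apply to it. Our substitute is a parity statement, Lemma \ref{parity}. It controls the way in which entry loci meet the singularities of $F$, and it forces the secant defects to grow in steps of at least two.

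Section \ref{s:frames} introduces $F$ and contains two lemmas of linear algebra. In Section \ref{s:max} we prove Theorem \ref{thm:ex}, and we deduce Theorems \ref{thm:bound} and \ref{thm:conj} from Theorem \ref{thm:main}. Section \ref{s:entry} describes the entry loci of $F$ at infinity. The proof of Theorem \ref{thm:main} is completed in Section \ref{s:contact}.

\section*{Notation}
We work over $\C$, and $\PP^N=\PP(V)$. A line of $\PP^N$ is identified with a two-dimensional subspace $L\subset V$, so that $T_L\G(1,N)=\Hom(L,V/L)$. Subvarieties of projective spaces are usually replaced by their cones, and {\em the dimension of a cone is its affine dimension}.

For an irreducible cone $Z\neq0$, we write $SZ$ for the closure of $Z+Z$, and $TZ$ for the closure of the union of the tangent spaces at smooth points. Then $TZ\subset SZ$ and $\dim TZ<2\dim Z$. By Terracini's lemma, $T_{z+z'}SZ=T_zZ+T_{z'}Z$ for general $z,z'$. We use generic smoothness freely, together with the following known results.
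\begin{itemize}
\item[(A)] If $Z$ has codimension at least $2$ in its linear span, then $\dim SZ\geq\dim Z+2$ (Palatini), and a general secant line meets $\PP(Z)$ in only two points (trisecant lemma).
\item[(B)] The closure of a general fibre of the Gauss map is a linear space (\cite{GH}, \cite{Z}). If $\PP(Z)$ is not linear and this space has positive projective dimension, then it contains focal points of the family of fibres, and these are singular points of $\PP(Z)$ (\cite[Theorems 0.2 and 4.1]{MeT}).
\item[(C)] (Debarre, \cite{De}.) Let $X$ be an irreducible projective variety and $f:X\to\G(1,n)$ a morphism. If $[f(X)]^2\cdot\sigma_{1,1}\neq0$, where $\sigma_{1,1}$ is the class of $\G(1,n-1)$, then $X\times_{\G(1,n)}X$ is connected.
\end{itemize}

\section{The cone of frames}\label{s:frames}
Let $X\subset\G(1,N)$ be smooth, irreducible and nondegenerate, of dimension $n$. Let $Y\subset V$ be the union of the lines of $X$. Put $H=\Hom(\C^2,V)$, with its right action of $GL_2$.

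\begin{Def}
The {\em cone of frames} of $X$ is
$$F=\{\phi\in H\ :\ \im\phi\subset L\text{ for some }L\in X\}.$$
We denote by $F^\circ\subset F$ the open set of maps of rank $2$, and we put $S=SF$.
\end{Def}

The cone $F$ is irreducible of dimension $n+4$, it spans $H$, and $F^\circ$ is smooth. The tangent space at a frame $\phi\in F^\circ$ of the line $L$ is
$$T_\phi=\{\theta\in H\ :\ (\theta\phi^{-1}\bmod L)\in T_LX\},$$
and $T_{\phi g}=T_\phi g$ for $g\in GL_2$.

For a subspace $R\subset H$ and $u\in\C^2$, put $R(u)=\{\theta(u):\theta\in R\}$. Then $T_\phi(u)/L$ is the image of the characteristic map of the family $X$ at the point $\phi(u)$ (compare \cite[Proposition 1.5]{MeT}). For general $\phi$ and $u$ we have $T_\phi(u)=T_{\phi(u)}Y$. For a general pair $(\phi,\psi)\in F\times F$ we set
$$\Theta=\Theta(\phi,\psi)=T_\phi+T_\psi=T_{\phi+\psi}S,\qquad W=W(\phi,\psi)=T_\phi\cap T_\psi .$$
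Terracini's lemma gives
\begin{equation}\label{eq:SY}
\dim\Theta(u)=\dim SY\quad\text{for all but finitely many }[u]\in\PP^1 .
\end{equation}

\begin{lem}[Parity]\label{parity}
Let $V'$ be a vector space. Let $\Omega$ be a rational map from $F\times F$ to the Grassmannian of $k$-dimensional subspaces of $\Hom(\C^2,V')$, such that
$$\Omega(\phi g,\psi g)=\Omega(\phi,\psi)g,\qquad\Omega(\psi,\phi)=\Omega(\phi,\psi),\qquad\Omega(\phi,t\psi)=\Omega(\phi,\psi)$$
for $g\in GL_2$ and $t\in\C^*$. Then $k$ is even.
\end{lem}
\begin{proof}
For general $(\phi,\psi)$, the rule $g\mapsto\Omega(\phi,\psi g)$ defines a rational map on the $\PP^3$ of $2\times2$ matrices. Let $p_{\phi,\psi}(g)$ be its Pl\"ucker vector, written with forms of degree $e$ having no common factor. Since $F\times F$ is irreducible, $e$ is the same for all general pairs, and in particular for $(\psi,\phi)$.

Let $g^*=(\det g)g^{-1}$, which is linear in $g$. The hypotheses give $\Omega(\phi,\psi g)=\Omega(\psi,\phi g^*)g$. Hence
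$$p_{\psi,\phi}(g^*)\cdot{\textstyle\bigwedge^k}g=c(g)\,p_{\phi,\psi}(g)$$
for a nonzero form $c$ of degree $k$, where $g$ acts on $\Hom(\C^2,V')$. On $GL_2$ the left-hand side vanishes only in codimension at least $2$. So $c$ is a constant times a power of $\det g$, and $k$ is even.
\end{proof}

In particular, $\tau W=\{\tau\theta:\theta\in W\}$ has even dimension for every linear map $\tau:V\to V'$ and general $(\phi,\psi)$.

Recall that a linear space of maps of rank at most $1$ has either a common kernel of codimension at most $1$, or all its images in a fixed one-dimensional subspace. The next lemma is a simple case of Lov\'asz's theory of independent lines \cite{Lo}, and we include a direct proof.

\begin{lem}\label{lovasz}
Let $R\subset\Hom(\C^2,Q)$ be a subspace of dimension $2k$. Then either there is a linear map $Q\to\C^k$ that induces an isomorphism $R\to\Hom(\C^2,\C^k)$, or $\dim R(u)<k$ for some $u\neq0$.
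\end{lem}
\begin{proof}
For $h\in Q^*$ and $u\in\C^2$, write $hu$ for the form $\theta\mapsto h(\theta(u))$ on $R$. Choose $h_1,\dots,h_j$ inducing a surjection $R\to\Hom(\C^2,\C^j)$, with $j$ maximal, and suppose $j<k$. The kernel $R'$ has dimension at least $2$. By maximality, all the maps $\theta\mapsto h\theta$ have rank at most $1$ on $R'$. They have no common kernel, so $R'(u)=0$ for some $u\neq0$. Complete $u$ to a basis $u,v$.

We claim that $\dim R(u)\leq j$. Every $hu$ vanishes on $R'$, so it is a combination of the forms $h_iu,h_iv$. If the claim fails, some $hu$ is not a combination of the $h_iu$ alone. After subtracting from $h$ a combination of the $h_i$, and changing the basis $h_1,\dots,h_j$ of their span, we may assume $hu=h_1v$. Choose $l_1,l_2\in Q^*$ with $l_1v,l_2v$ independent on $R'$. For general $t$, the $2j$ forms
$$(h_1+tl_1)u,\quad(h+tl_2)u,\quad h_iu,\quad h_iv\qquad(2\leq i\leq j)$$
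are independent, as one sees at $t=0$, and they vanish on $R'$. The forms $(h_1+tl_1)v$ and $(h+tl_2)v$ are independent on $R'$, as one sees for $t\to\infty$. So $h_1+tl_1,h_2,\dots,h_j,h+tl_2$ contradict the maximality of $j$.
\end{proof}

\section{Families of maximal span}\label{s:max}
We begin with the examples. The other two proofs in this section rely on Theorem \ref{thm:main}, which is proved independently in Sections \ref{s:entry} and \ref{s:contact}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Here $V=U\otimes B$, and $Y$ is the cone of decomposable tensors, of dimension $r+s+1\leq n+2$. The cone of frames is
$$F=\{x\otimes b\ :\ x\in\Hom(\C^2,U),\ b\in B\}.$$
So $S$ is the cone of $(2r+2)\times(s+1)$ matrices of rank at most $2$, and $\dim S=2n+6$. The images of the injective maps $\C^2\to V$ that belong to $S$ therefore form a family of dimension $2n+2$. It takes $2n+4$ conditions for a subspace of codimension $n+2$ to contain one of them. Hence a general $\Lambda\subset V$ of codimension $n+2$ contains none of them, and it satisfies $\Lambda\cap Y=0$. We show that the projection from $\Lambda$ embeds $X_{r,s}$.

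Suppose that two distinct lines $E\otimes b$ and $E'\otimes b'$ have the same image. They have frames $\phi,\phi'$ such that $\theta=\phi-\phi'\in S$ is a nonzero map with values in $\Lambda$. It cannot be injective, so the two lines meet and $[b]=[b']$. Then $\im\theta\subset U\otimes b\subset Y$, a contradiction.

Suppose that the differential kills a nonzero tangent vector. Then there is a nonzero $\theta=x'\otimes b+x\otimes b'\in T_{x\otimes b}$ with values in $\Lambda$, where $x$ is injective. Again $\theta\in S$, so $\theta(u)=0$ for some $u\neq0$. Since $x(u)\neq0$, this forces $b'\in\C b$. Thus $\im\theta\subset U\otimes b$, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $\nu=\lfloor(n+5)^2/8\rfloor$. A square is $0$, $1$ or $4$ modulo $8$, so for $n\geq2$
$$\nu-1\geq\frac{n^2+10n+13}{8}>\frac{(n+4)^2}{8}.$$
If $N+1\geq\nu$, Theorem \ref{thm:main} shows that $X$ is a projection of some $X_{r,s}$ with $s=n+2-2r$. Therefore
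$$N+1\leq(r+1)(s+1)=\frac{(n+5)^2-(4r-1-n)^2}{8}\leq\nu .$$
Both inequalities are equalities exactly when the centre of the projection is empty and $|4r-1-n|\leq2$. For each $n\geq2$ some $r\geq1$ satisfies the last condition, and then $s\geq2r-1\geq1$. The corresponding $X_{r,s}$ is projectable by Theorem \ref{thm:ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For $n=1$ see \cite{A99}. For $2\leq n\leq5$ we have $\nu=2n+2$, so Theorem \ref{thm:bound} lists all the varieties in question. The inequality $|4r-1-n|\leq2$ gives $r=1$ if $n\leq4$, and $r\in\{1,2\}$ if $n=5$.

For $n\geq5$ consider $X_{2,n-2}\cong\PP^2\times\PP^{n-2}\subset\G(1,3n-4)$, and let $\Lambda$ be the centre of an isomorphic projection to $\G(1,n+1)$. Projecting from a vector subspace of $\Lambda$ of dimension $n-5$, we obtain a smooth nondegenerate projectable subvariety of $\G(1,2n+1)$. It is not isomorphic to $\PP^n$.
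\end{proof}

\begin{rem}
For $r\geq2$, the $\PP^3$ spanned by two general lines of $X_{r,s}$ contains no other line of the family. So the secant defect in the sense of \cite{A99} is zero. This answers a question in \cite[\S4]{A99}, and it is the reason why we work with the defect of $F$ instead.
\end{rem}

\section{Entry loci}\label{s:entry}
In this section $X$ is smooth, irreducible, nondegenerate and projectable, with $n\geq2$ and $N\geq n+3$. The last inequality holds whenever $N>(n+4)^2/8$. Being an embedding is an open condition, so a general subspace $\Lambda\subset V$ of codimension $n+2$ is an admissible centre of projection.

Two general lines of $X$ are skew (compare \cite[Lemma 2.1]{A99}). Otherwise all the lines lie in a plane or pass through a point. The first case gives $N=2$. In the second, $X$ is an $n$-fold spanning $\PP^{N-1}$ that projects isomorphically onto $\PP^n$, so it is linear and $N=n+1$.

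Let $P\subset V$ be the closure of the union of the following sets:
\begin{itemize}
\item the cone $Y$;
\item the spaces $L+L'$, for distinct incident lines $L,L'\in X$;
\item the spaces $L+\im\eta$, for $\eta\in T_LX$ of rank $1$.
\end{itemize}
An admissible centre meets each of these sets only in $0$. Hence
\begin{equation}\label{eq:P}
\dim P\leq n+2 .
\end{equation}

\begin{prop}\label{defective}
For general $(\phi,\psi)$ we have $\dim W\geq2$.
\end{prop}
\begin{proof}
By Lemma \ref{parity} it is enough to exclude $W=0$. In that case $\dim\Theta=2n+8$. The space $M=\im(\phi+\psi)$ has dimension $2$, and $\Theta$ contains $\Hom(\C^2,M)$. Apply Lemma \ref{lovasz}, with $k=n+2$, to the image $R$ of $\Theta$ in $\Hom(\C^2,V/M)$.

In the first case of the lemma there is $\pi:V\to\C^{n+2}$ such that $\pi(\phi+\psi)=0$ and $\pi\Theta=\Hom(\C^2,\C^{n+2})$. By the implicit function theorem, for every $\pi'$ near $\pi$ there is $(\phi',\psi')$ near $(\phi,\psi)$ with $\pi'(\phi'+\psi')=0$. So a general projection identifies two distinct lines of $X$, which is false.

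In the second case $\dim\Theta(u)\leq n+3$ for some $[u]\in\PP^1$. This point is unique, because $\Theta$ embeds in $\Theta(u)\oplus\Theta(v)$ when $u,v$ are independent. Then $\Omega=u^\perp\subset\Hom(\C^2,\C)$ contradicts Lemma \ref{parity}.
\end{proof}

\begin{Def}
An {\em entry locus} of a general point $m\in S$ is the closure $\Sigma\subset H$ of a component of the smooth variety $F^\circ\cap(m-F^\circ)$. Its {\em boundary} $\partial\Sigma\subset\PP(F)$ is the set of its points at infinity. We denote by $\Sigma(\phi,\psi)$ the entry locus of $\phi+\psi$ that contains $\phi$.
\end{Def}

The tangent space to $\Sigma(\phi,\psi)$ at $\phi$ is $W$. So $\partial\Sigma$ is a hyperplane section of an irreducible projective variety of dimension at least $2$, and it is {\em connected}. Since $\Sigma(\psi,\phi)=\phi+\psi-\Sigma(\phi,\psi)$, these two loci have the same boundary.

\begin{lem}\label{arc}
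Let $\Sigma$ be an entry locus of $m$. If $\partial\Sigma$ contains a map of rank $1$ with kernel $\C u$, then $w=m(u)$ belongs to $P$.
\end{lem}
\begin{proof}
Take a meromorphic arc $\chi(t)$ in $\Sigma\cap F^\circ\cap(m-F^\circ)$ that tends to the given point as $t\to0$. Its Smith normal form is
\begin{equation}\label{eq:arc}
\chi(t)u_t=t^{-j}z_t,\qquad\chi(t)v_t=t^{-k}y_t,\qquad k>0,\quad k>j .
\end{equation}
Here $u_t,v_t\in\C^2$ and $z_t,y_t\in V$ are holomorphic in $t$, both pairs are independent at $t=0$, and $u_0=u$. The images of $\chi(t)$ and $m-\chi(t)$ are the lines of $X$
$$L_t=\langle z_t,\,y_t\rangle,\qquad L'_t=\langle z_t-t^jm(u_t),\ y_t-t^km(v_t)\rangle .$$
We may assume $w\notin Y$. Then $j\geq0$, since otherwise $(m-\chi(t))u_t\in Y$ would tend to $w$.

If $j=0$, the limits $L_0$ and $L'_0=\langle z_0-w,y_0\rangle$ are distinct incident lines, and $w\in L_0+L'_0$.

If $j>0$, then $L'_0=L_0$. In a chart of the Grassmannian, $t^{-j}(L_t-L'_t)$ tends to the homomorphism $\eta$ given by $\eta(z_0)=w$ and $\eta(y_0)=0$. It has rank $1$, and it is tangent to $X$ because $X$ is smooth.
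\end{proof}

\begin{lem}\label{drop}
Let $m\in S$ be general and $u\neq0$. If $m(u)\in P$, then $\dim (T_mS)(u)\leq n+3$.
\end{lem}
\begin{proof}
Let $I$ be a component of $\{(m,u):u\neq0,\ m(u)\in P\}$ that dominates $S$. At a general point of $I$, consider the differential $(\theta,v)\mapsto\theta(u)+m(v)$ of the map $I\to P$. Its image contains $m(u)$, and it has dimension at most $n+2$ by \eqref{eq:P}. Moreover $\theta$ takes every value in $T_mS$. So $(T_mS)(u)$ lies in the sum of this image and $\im m$, which has dimension at most $n+3$. By semicontinuity the bound holds at all points of $I$ over the smooth locus of $S$.
\end{proof}

There are two possibilities for the boundary of a general entry locus. We treat them in turn.

\begin{prop}\label{rankone}
Suppose that the boundary of a general entry locus consists of maps of rank $1$. Then:\\
(i) $\dim SY\leq n+3$;\\
(ii) if $\tau:V\to V'$ is linear and $Z=\overline{\tau(Y)}$ has dimension at least $2$, then $\dim SZ<2\dim Z$.
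\end{prop}
\begin{proof}
Taking kernels defines a morphism $\partial\Sigma(\phi,\psi)\to\PP^1$. By connectedness it is surjective or constant. If it is constant for general $(\phi,\psi)$, the annihilator of its value satisfies the first two hypotheses of Lemma \ref{parity}, with $k=1$. It must then violate the third, so the value for $(\phi,t\psi)$ is a nonconstant function of $t$.

In both cases, as $t$ runs over general scalars, the kernels of the points of $\partial\Sigma(\phi,t\psi)$ cover all but finitely many points of $\PP^1$. The space $\Theta$ does not depend on $t$. So (i) follows from Lemmas \ref{arc} and \ref{drop} and from \eqref{eq:SY}. In particular $SY\neq V$, so $Y$ has codimension at least $2$, and $\dim Y\leq n+1$ by (A).

To prove (ii), suppose $\dim SZ=2\dim Z$. By the previous paragraph, after rescaling $\psi$ we can choose a general pair $(\phi,\psi)$, and a point of $\partial\Sigma(\phi,\psi)$ with kernel $\C u$, so that $([\phi(u)],[\psi(u)])$ is a general pair of points of $\PP(Y)$. Put
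$$m=\phi+\psi,\qquad w=m(u),\qquad a=\tau\phi(u),\qquad b=\tau\psi(u).$$
The vectors $a,b$ are independent. By (A), $\tau w=a+b\notin Z$, and hence $w\notin Y$. Since $T_aZ\cap T_bZ=0$, the point $a$ is isolated in $Z\cap(\tau w-Z)$. The vertex of $SY$ is a linear space of codimension at least $2$, so $\phi(u)$ and $\psi(u)$ are independent modulo it, and it does not contain $w$.

We will contradict (C) by finding a connected component of double points that avoids the diagonal. We use twice the following observation:
\begin{equation}\label{eq:star}
\text{if }L\in X,\ \tau(L)=0\text{ and }\eta\in T_LX,\text{ then }\tau(\im\eta)\subset Z.
\end{equation}
Indeed, for $x\in L$ there is an arc $x(t)$ in $Y$ with $x(0)=x$ and $x'(0)\equiv\eta(x)$ modulo $L$, and $\tau x(t)/t$ tends to $\tau\eta(x)$.

{\em Step 1.} For general $v\in\C^2$, the point $\tau\phi(v)$ is isolated in $Z\cap(\tau m(v)-Z)$. Hence $\tau\chi=\tau\phi$ for all $\chi\in\Sigma(\phi,\psi)$. For an arc \eqref{eq:arc} tending to our boundary point, this gives
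$$\tau z_t=t^j\tau\phi(u_t),\qquad\tau y_t=t^k\tau\phi(v_t).$$
If $j>0$, then $\tau(L_0)=0$, and \eqref{eq:star} gives $\tau w\in Z$, which is false. So $j=0$. The lines $L_0,L'_0$ are then distinct and incident, with $z_0\in L_0\cap(w-L'_0)$ and $\tau z_0=a$.

{\em Step 2.} Consider the pairs of distinct lines $L,L'\in X$ such that $L+\C w=L'+\C w$. Let $D$ be the connected component of this set that contains $(L_0,L'_0)$. For $(L,L')\in D$, the set $L\cap(w-L')$ is an affine line that spans $L$, and its image under $x\mapsto w-x$ spans $L'$. These affine lines form a bundle over $D$. Its total space is connected and is mapped by $\tau$ into $Z\cap(\tau w-Z)$, hence to the isolated point $a$. So $\tau(L)\subset\C a$ and $\tau(L')\subset\C b$ throughout $D$.

Suppose that an arc in $D$ tends to a point $(L,L)$ of the diagonal. Then $\tau(L)=0$. The limit of the secant directions is a nonzero $\eta\in T_LX$ whose image is spanned by $w$. This contradicts \eqref{eq:star}. Therefore $D$ is closed in $X\times X$.

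{\em Step 3.} Let $\Lambda'\subset V$ be general among the subspaces of codimension $n+1$ that contain $w$. Since $\dim Y\leq n+1$ and $w\notin Y$, we have $\Lambda'\cap Y=0$. By \eqref{eq:P}, the set $\PP(\Lambda'\cap P)$ is finite. The two-dimensional subspaces of $SY$ that contain $w$ cover a proper closed subset of $SY$, whose image in $V/\C w$ has dimension at most $n+1$. So none of them lies in $\Lambda'$.

Let $f:X\to\G(1,n)$ be the projection from $\Lambda'$. We claim that $D$ is open in $X\times_{\G(1,n)}X$. Let $(L_i,L'_i)$ be a sequence in the fibre product that converges to a point of $D$. Each $L'_i$ is the graph of a linear map $\epsilon_i:L_i\to\Lambda'$, and these maps converge to a map with image $\C w$. If infinitely many had rank $2$, a limit of their images would be a two-dimensional subspace of $\Lambda'\cap SY$ containing $w$. So for large $i$ the map $\epsilon_i$ has rank $1$, and its image lies in $\Lambda'\cap P$. By finiteness this image is eventually $\C w$, which proves the claim.

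Thus $X\times_{\G(1,n)}X$ is disconnected. On the other hand $f$ is finite, because it preserves the Pl\"ucker polarization. So $[f(X)]=\sum_ic_i\sigma_{n-2-i,i}\neq0$. The class dual to $\sigma_{n-2-i,i}$ in $\G(1,n)$ is $\sigma_{n-1-i,i+1}=\sigma_{n-2-i,i}\cdot\sigma_{1,1}$. Hence $[f(X)]^2\cdot\sigma_{1,1}=\sum_i c_i^2>0$, and this contradicts (C).
\end{proof}

\begin{prop}\label{ranktwo}
Suppose that the boundary of a general entry locus contains a map of rank $2$. Then:\\
(i) $TF=S$, and hence $TZ=SZ$ for the closure $Z$ of any nonzero linear image of $F$;\\
(ii) $\psi\in\Sigma(\phi,\psi)$ for general $(\phi,\psi)$;\\
(iii) no proper closed subset of $\PP(F)$ contains the boundaries of all general entry loci;\\
(iv) for general $\phi\in F$ and general $\theta\in T_\phi$, the component of $\{[\chi]\in\PP(F^\circ):\theta\in T_\chi\}$ through $[\phi]$ lies in the boundary of an entry locus of $\theta$.
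\end{prop}
\begin{proof}
Let $\mathcal N\subset\C\times F^\circ\times H$ be the union of
$$\{(t,\chi,\theta):t\neq0,\ \chi-t\theta\in F^\circ\}\qquad\text{and}\qquad\mathcal T=\{(0,\chi,\theta):\theta\in T_\chi\}.$$
This is the deformation of $F^\circ\times F^\circ$ to the normal bundle of the diagonal, so it is smooth and irreducible. The coordinate $\theta$ defines a dominant morphism $\mathcal N\to S$. The assignment $(t,\chi,\theta)\mapsto(t,\chi/t,\theta-\chi/t)$ identifies $\mathcal N\smallsetminus\mathcal T$ with $\C^*\times F^\circ\times F^\circ$, and it turns this morphism into the sum.

The fibre over a general $m\in S$ is smooth. Its connected components $\mathcal C$ correspond to the entry loci $\Sigma$ of $m$, and $\mathcal C\cap\mathcal T$ is the cone over the set of points of rank $2$ in $\partial\Sigma$. By hypothesis it is not empty, so $\mathcal T$ dominates $S$. This is (i). Each $\mathcal C\cap\mathcal T$ is a union of components of a general fibre of $\mathcal T\to S$, and each such component lies in some $\mathcal C$. This gives (iii) and (iv).

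Finally, the involution $(t,\chi,\theta)\mapsto(-t,\chi-t\theta,\theta)$ fixes $\mathcal T$ pointwise, so it preserves $\mathcal C$. It exchanges the two factors of $F^\circ\times F^\circ$, and (ii) follows.
\end{proof}

\begin{cor}\label{large}
If $N>(n+4)^2/8$, then $\dim SY\geq n+4$ and the conclusions of Proposition \ref{ranktwo} hold.
\end{cor}
\begin{proof}
By Proposition \ref{rankone}(i), the first assertion implies the second. Suppose $\dim SY\leq n+3$. Let $Z_j$ be the closure of the image of $Y$ modulo $j$ general tangent spaces, and put $f_j=\dim Z_j$. Then $N+1=\sum_{j\geq0}f_j$ and $\dim SZ_j=f_j+f_{j+1}$.

We have $f_{j+1}<f_j$ whenever $f_j>0$. This is clear if $f_j=1$. Otherwise it follows from Proposition \ref{rankone}(ii) or from Proposition \ref{ranktwo}(i), since $Y$ is a linear image of $F$.

The inclusion $F\subset Y\times Y$ is strict, because $Y$ is not linear. So $2f_0\geq n+5$. Together with $f_0+f_1\leq n+3$, this gives $f_1\leq(n+1)/2$. Therefore
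$$N+1\leq f_0+f_1+\binom{f_1}{2}\leq n+3+\frac{n^2-1}{8},$$
and $N<(n+4)^2/8$.
\end{proof}

\section{Contact loci and the structure theorem}\label{s:contact}
From now on $X$ satisfies the hypotheses of Theorem \ref{thm:main}, so Corollary \ref{large} applies. We first determine the secant defects of $F$.

\begin{prop}\label{two}
Let $K\subset H$ be a linear subspace of codimension at least $2$. For general $(\phi,\psi)$, the image of $W$ in $H/K$ has dimension at least $2$.
\end{prop}
\begin{proof}
Let $\tau:V\to V'$ be a nonzero linear map. If $\tau W=0$ in general, then $\tau\chi$ is constant on a general entry locus and vanishes on its boundary. This contradicts Proposition \ref{ranktwo}(iii). So $\dim\tau W\geq2$ by Lemma \ref{parity}.

We may assume that $K$ has codimension $2$. The subspaces $K$ for which the statement fails form a closed $GL_2$-invariant subset of a Grassmannian. If this set is not empty, it contains a point fixed by a Borel subgroup. Such a point has one of the forms
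$$K=\{\theta:h\theta=0\},\qquad K=\{\theta:\tau\theta(u)=0\},$$
with $0\neq h\in V^*$ in the first case, and with $u\neq0$ and $\tau:V\to\C^2$ surjective in the second. The first form has just been excluded.

In the second case, invariance gives $\dim(\tau W)(u)\leq1$ for all $u$. The evaluation maps on $\tau W$ have no common kernel, so $\tau W=\Hom(\C^2,\ell)$ for a one-dimensional subspace $\ell\subset\C^2$. In particular $\det(\tau\theta)=0$ for every tangent vector $\theta$ at a general point of a general entry locus. A boundary point is the limit of $[\chi(t)]$ along a meromorphic arc, and so it is also the limit of $[\chi'(t)]$. Thus $\det(\tau\chi)$ vanishes on the boundary, and by Proposition \ref{ranktwo}(iii) it vanishes on $F$.

It follows that $\tau W$ is tangent to the quadric $\det=0$ at both $\tau\phi$ and $\tau\psi$. This forces $\im\tau\phi=\ell=\im\tau\psi$. So $\tau(Y)$ has dimension $1$, which is impossible because $Y$ spans $V$.
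\end{proof}

Let $\phi_0,\phi_1,\dots$ be general points of $F$. Let $e_j$ be the dimension of the image of $T_{\phi_0}$ modulo $K_j=T_{\phi_1}+\dots+T_{\phi_j}$. Then $e_0=n+4$ and $\sum_je_j=2(N+1)$.

\begin{cor}\label{defects}
We have $e_1=n+2$ and $e_2=n$.
\end{cor}
\begin{proof}
The difference $e_j-e_{j+1}$ is the dimension of the intersection of the images of $T_{\phi_0}$ and $T_{\phi_{j+1}}$ in $H/K_j$. If $K_j$ has codimension at least $2$, this is at least $2$ by Proposition \ref{two}. Otherwise $e_{j+1}=0$. So $e_{j+1}\leq\max(e_j-2,0)$. If $e_2\leq n-1$, then
$$2(N+1)\leq(n+4)+(n+2)+\sum_{i\geq0}\max(n-1-2i,0)\leq2n+6+\frac{n^2}{4},$$
that is, $N\leq(n+4)^2/8$. Hence $e_2=n$, and then $e_1=n+2$.
\end{proof}

Thus $\dim W=2$. Let $\phi,\psi,\psi'$ be general points of $F$, and let a bar denote images in $H/T_\phi$. Corollary \ref{defects} and Proposition \ref{two} give
\begin{equation}\label{eq:three}
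\overline T_\psi\cap\overline T_{\psi'}=\overline{W(\psi,\psi')},\qquad\dim\overline{W(\psi,\psi')}=2,\qquad\psi'\notin T_\phi+T_\psi .
\end{equation}

Let $q=q_\phi:T_\phi\times T_\phi\to H/T_\phi$ be the second fundamental form of $F$. Let $Z_\phi$ be the closure of the image of $F$ in $H/T_\phi$; it has dimension $n+2$. Since $TF=S$, for general $\theta\in T_\phi$ the space $T_\theta S$ is the preimage of $q(\theta,T_\phi)$ in $H$. So
\begin{equation}\label{eq:ker}
\dim\ker q(\theta,\cdot)=2 .
\end{equation}
The map $\theta\mapsto q(\theta,\theta)$ takes values in $Z_\phi$. By \eqref{eq:ker} it has rank $n+2$, so it dominates $Z_\phi$. Comparing tangent spaces to $Z_\phi$, we find that
\begin{equation}\label{eq:same}
\text{for general }(\phi,\psi)\text{ there is a general }\theta\in T_\phi\text{ with }\Theta(\phi,\psi)=T_\theta S .
\end{equation}

We now introduce the contact loci. Put
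$$C(\phi,\psi)=\{\xi\in T_\phi\ :\ q(\xi,T_\phi)\subset\overline T_\psi\},\qquad\gamma=\dim C(\phi,\psi).$$
The differential of the map $(\phi,\psi)\mapsto\Theta$ has kernel $C(\phi,\psi)\times C(\psi,\phi)$. So the component through $(\phi,\psi)$ of a general fibre has dimension $2\gamma$, and its two projections have dimension $\gamma$. Its closure is therefore a product $\Gamma\times\Gamma'$ of irreducible cones. It contains the pairs $(\chi,\phi+\psi-\chi)$ with $\chi\in\Sigma(\phi,\psi)$, hence it contains $(\psi,\phi)$ by Proposition \ref{ranktwo}(ii). The only component of the fibre through $(\psi,\phi)$ is $\Gamma'\times\Gamma$, so $\Gamma=\Gamma'$.

We call $\Gamma=\Gamma(\phi,\psi)$ the {\em contact locus}. The cone $\Phi=S\Gamma$ is the closure of a general fibre of the Gauss map of $S$. By (B) it is a linear space, and its dimension is $2\gamma-2$. Also $T_\phi\Gamma=C(\phi,\psi)$ contains $\C\phi\oplus W$, so $\gamma\geq3$.

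\begin{lem}\label{gauss}
For general $\phi$, the space $G_\phi=\{\xi\in T_\phi:q(\xi,T_\phi)=0\}$ equals $\C\phi$.
\end{lem}
\begin{proof}
Otherwise, by \eqref{eq:ker}, $\PP(G_\phi)$ is a line, and it is the closure of a fibre of the Gauss map of $\PP(F)$. By (B) it contains a singular point of $\PP(F)$, which must be a map of rank $1$. Let $\kappa(\phi)\subset\PP^1$ be the finite nonempty set of the kernels of the maps of rank $1$ in $G_\phi$.

By Proposition \ref{ranktwo}(iv), $\PP(G_\phi)$ lies in the boundary of an entry locus of a general $\theta\in T_\phi$. Lemmas \ref{arc} and \ref{drop}, together with \eqref{eq:same}, give
$$\kappa(\phi)\subset\{[u]\ :\ \dim\Theta(u)\leq n+3\}.$$
The set on the right is finite, by \eqref{eq:SY} and Corollary \ref{large}. It is the same for all general pairs of points of $\Gamma$. Since $\Gamma$ is irreducible, $\kappa$ is constant on a dense open subset of $\Gamma$. So $\kappa(\phi)=\kappa(\psi)$ for general $(\phi,\psi)\in F\times F$. This is absurd, because $\kappa(\psi g)=g^{-1}\kappa(\psi)$.
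\end{proof}

\begin{lem}\label{quadric}
$\PP(\Gamma)$ is a smooth quadric surface in $\PP(\Phi)=\PP^3$.
\end{lem}
\begin{proof}
The second fundamental form of $Z_\psi$ at the image of $\phi$ is induced by $q$ modulo $\overline T_\psi$. By Proposition \ref{ranktwo}(i), $TZ_\psi=SZ_\psi$, and this cone has dimension $e_1+e_2$. So for general $\theta\in T_\phi$, the map $q(\theta,\cdot)$ modulo $\overline T_\psi$ has rank $e_2=n$. Its kernel has dimension $4$, and it contains both $C(\phi,\psi)$ and $\ker q(\theta,\cdot)$.

Suppose $\gamma\geq4$. Then $\ker q(\theta,\cdot)\subset C(\phi,\psi)$. Fix $\phi$ and $\theta$. By \eqref{eq:ker} and Lemma \ref{gauss}, there are $\xi\in\ker q(\theta,\cdot)$ and $\zeta\in T_\phi$ with $x=q(\xi,\zeta)\neq0$. The vector $x$ lies in $\overline T_\psi$ for every general $\psi$. By \eqref{eq:three}, the image of $W(\psi,\psi')$ in $(H/T_\phi)/\C x$ then has dimension $1$. This contradicts Proposition \ref{two}.

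So $\gamma=3$, and $\PP(\Gamma)$ is an irreducible surface spanning $\PP^3$. It passes through two general points of $\PP(F)$, so it is a quadric by the trisecant lemma. If it were a cone, its vertex would contradict Lemma \ref{parity}, with $k=1$.
\end{proof}

The line $\PP(W)$ is the polar of the secant line through $[\phi]$ and $[\psi]$ with respect to this quadric. It meets the quadric in two points $[\alpha]$ and $[\beta]$. After a suitable scaling, $\Gamma$ contains all the vectors
\begin{equation}\label{eq:param}
\phi+t_1\alpha+t_2\beta+t_1t_2\psi .
\end{equation}
Hence $C(\phi,\psi)=\langle\phi,\alpha,\beta\rangle$, and
\begin{equation}\label{eq:q}
q(\alpha,\alpha)=q(\beta,\beta)=0,\qquad q(\alpha,\beta)=\overline\psi\neq0 .
\end{equation}

\begin{lem}\label{rulings}
For general $\phi$ there are linear spaces $A,B\subset F$ with $A+B=T_\phi$ and $A\cap B=\C\phi$, such that for general $\psi$ one of $\alpha,\beta$ lies in $A$ and the other in $B$. The unordered pair $\{A,B\}$ is determined by $\phi$.
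\end{lem}
\begin{proof}
The quadratic map $\theta\mapsto q(\theta,\theta)$ sends $C=C(\phi,\psi)$ onto $\C\overline\psi$, and $[\overline\psi]$ depends on $n+1$ parameters. So, when $\psi$ varies in any small open set, the spaces $C$ cover a subset of $T_\phi$ with nonempty interior.

Take another general point $\psi'$, and put $C'=C(\phi,\psi')=\langle\phi,\alpha',\beta'\rangle$. By \eqref{eq:three}, applied with the three points permuted, $C+C'$ has dimension $5$. By the definition of $C$ and $C'$,
$$q(C,C')\subset\overline T_\psi\cap\overline T_{\psi'}=\overline{W(\psi,\psi')}.$$
Let $\Gamma_1=\Gamma(\psi,\psi')$, and let $\Phi_1=\langle\psi,\psi'\rangle\oplus W(\psi,\psi')$ be its span. We have shown that the quadratic map sends $C+C'$ into $Z_\phi\cap\overline\Phi_1$.

By \eqref{eq:three}, $\Phi_1$ embeds in $H/T_\phi$, and $\overline T_\psi\cap\overline\Phi_1$ has dimension $3$. So $\overline\Gamma_1$ is the only component of $Z_\phi\cap\overline\Phi_1$ through $\overline\psi$. By \eqref{eq:ker}, the image of $C+C'$ has dimension at least $3$. It is therefore dense in $\overline\Gamma_1$.

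Identify $\overline\Gamma_1$ with the cone of singular $2\times2$ matrices. The quadratic map on $C+C'$ becomes a matrix of quadratic forms with zero determinant. By unique factorization it is the product of a column and a row. Neither factor is constant, since the map is dominant, so both are linear. Thus the zero locus of the quadratic map on $C+C'$ is the union of two linear subspaces. By \eqref{eq:q} it contains $\alpha,\beta,\alpha',\beta'$, and neither subspace contains both $\alpha,\beta$ or both $\alpha',\beta'$. Hence
$$q(\alpha,\alpha')=q(\beta,\beta')=0\qquad\text{or}\qquad q(\alpha,\beta')=q(\beta,\alpha')=0 .$$

Let $\psi,\psi'$ vary in a small connected open set $O$ on which $\alpha$ and $\beta$ are holomorphic. One of the two alternatives holds identically on $O\times O$, and the second fails on the diagonal. Let $A$ be the span of $\phi$ and all the $\alpha(\psi)$, and let $B$ be the span of $\phi$ and all the $\beta(\psi)$. Then $q(A,A)=q(B,B)=0$ and $A+B=T_\phi$. So $A\cap B=\C\phi$ by Lemma \ref{gauss}.

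By the first paragraph, the spaces $\langle\phi,\alpha\rangle\subset F$ cover a subset of $A$ with nonempty interior. So $A\subset F$, and likewise $B\subset F$. The condition that $W$ meet both $A$ and $B$ is algebraic, so it extends from $O$ to all general $\psi$. Finally, $\PP(A)\cup\PP(B)$ is the closure of the union of the lines through $[\phi]$ on the quadrics $\PP(\Gamma(\phi,\psi))$. So the pair depends only on $\phi$.
\end{proof}

\begin{lem}\label{segre}
There is a surjective linear map $\omega:A\otimes B\to H$ that induces a birational map from $\PP(A)\times\PP(B)$ to $\PP(F)$.
\end{lem}
\begin{proof}
Keep $\phi$ fixed. For general $\psi$ we can write $A\cap T_\psi=\C\alpha$ and $B\cap T_\psi=\C\beta$. This defines a rational map
$$\rho=([\alpha],[\beta]):\PP(F)\dashrightarrow\PP(A)\times\PP(B)$$
between varieties of dimension $n+3$. By \eqref{eq:q}, $\rho(\psi)$ determines $[\overline\psi]$. It then determines $\Theta$, through the tangent space to $Z_\phi$, and hence $\Phi$. It also determines $\Gamma$, the only component of $F\cap\Phi$ through $\phi$. On the quadric, $[\psi]$ is the only point other than $[\phi]$ that is joined by lines to both $[\alpha]$ and $[\beta]$. So $\rho$ is birational.

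Label the two spaces that Lemma \ref{rulings} attaches to $\psi$ so that $\beta\in A_\psi$ and $\alpha\in B_\psi$. The tangent space to $F$ at a general point of $A_\psi$ contains $A_\psi$, so $[\beta]$ is constant on $A_\psi$. Likewise $[\alpha]$ is constant on $B_\psi$. Since $\rho$ is birational and $\dim A_\psi+\dim B_\psi=\dim A+\dim B$, the maps
$$[\alpha]:\PP(A_\psi)\dashrightarrow\PP(A),\qquad[\beta]:\PP(B_\psi)\dashrightarrow\PP(B)$$
are birational. We claim that they are linear.

The spaces $A_\psi$ form a family $A_{[\beta]}$, parametrized by an open subset of $\PP(B)$. Fix a general $\beta$. Let $\eta:A_{[\beta]}\to H/A_{[\beta]}$ be the tangent vector to the curve $t\mapsto A_{[\beta+t\phi]}$ at $t=0$. For general $\psi\in A_{[\beta]}$, the parametrization \eqref{eq:param} shows that $\psi+t\alpha\in A_{[\beta+t\phi]}$. So $\eta(\psi)\equiv\alpha$ modulo $A_{[\beta]}$. Moreover $A\cap A_{[\beta]}=\C\alpha\cap A_\psi=0$. Thus $[\alpha]$ is induced on $A_{[\beta]}$ by the linear map $\eta$. The argument for $[\beta]$ is the same.

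It follows that $\rho^{-1}$ is linear on the general fibres of both projections, so it is given by bilinear forms. The resulting map $\omega$ is surjective because $F$ spans $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $SL_2$ is connected, so each of its elements $g$ maps $A_\psi$ onto $A_{\psi g}$ and $B_\psi$ onto $B_{\psi g}$, and it does so linearly. By the proof of Lemma \ref{segre}, the induced action on $\PP(A)\times\PP(B)$ is a product of two actions by projective transformations. These lift to linear representations of $SL_2$ on $A$ and on $B$. The map $\omega$ is equivariant up to a character, and so it is equivariant.

Put $p=\dim A$ and $p'=\dim B$, so that $p+p'=n+5$. Then
$$\dim\ker\omega=pp'-2(N+1)<pp'-\frac{(p+p'-1)^2}{4}\leq\min(p,p').$$
The only weights of $H$ are $\pm1$, so every other weight space of $A\otimes B$ lies in $\ker\omega$. Suppose that $A$ has a weight $k\geq2$, and let $x_{\pm k}$ be weight vectors. Then $\ker\omega$ contains
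$$(x_k\otimes B_{\geq0})\oplus(x_{-k}\otimes B_{<0}),$$
where the subscripts on $B$ indicate weights. Suppose instead that $A$ has both weights $0$ and $1$, with weight vectors $x_0,x_1$. Then $\ker\omega$ contains
$$(x_0\otimes B_{\rm even})\oplus(x_1\otimes B_{\rm odd}).$$
Both spaces have dimension $p'$, which is too large. So $A$ is either trivial or a sum of copies of the standard representation, and the same holds for $B$. Since $\omega\neq0$, exactly one of the two is trivial, say $B$.

Write $A=\Hom(\C^2,U)$. By Schur's lemma, the map
$$\omega:\Hom(\C^2,U\otimes B)\longrightarrow\Hom(\C^2,V)$$
is composition with a surjective linear map $\lambda:U\otimes B\to V$. Put $\dim U=r+1$ and $\dim B=s+1$. We have $s\geq1$ because $B$ contains $\phi$ and $\beta$, and $r\geq1$ because $F$ contains maps of rank $2$. The equality $p+p'=n+5$ becomes $2r+s-2=n$.

By Lemma \ref{segre}, $\lambda$ maps the cone of frames of $X_{r,s}$ birationally onto $F$. Passing to the quotients by $GL_2$, it maps $X_{r,s}$ birationally onto $X$.
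\end{proof}

\begin{rem}
The centre of the projection in Theorem \ref{thm:main} is allowed to meet lines of $X_{r,s}$. We have not determined which such centres give a smooth projectable image, and we do not classify the projectable varieties with $N\leq(n+4)^2/8$. Neither question affects Theorems \ref{thm:bound} and \ref{thm:conj}.
\end{rem}

\begin{thebibliography}{MaT}
\bibitem[Ad]{Ad} B. \AA dlandsvik, {\em Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).
\bibitem[A96]{A96} E. Arrondo, {\em Subvarieties of Grassmannians}, Lecture Notes Series 10, Dipartimento di Matematica, Univ. Trento, 1996.
\bibitem[A99]{A99} E. Arrondo, {\em Projections of Grassmannians of lines and characterization of Veronese varieties}, J. Algebraic Geom. 8 (1999); arXiv:alg-geom/9703032.
\bibitem[ASU]{ASU} E. Arrondo, J. C. Sierra, L. Ugaglia, {\em Classification of $n$-dimensional subvarieties of $G(1,2n)$ that can be projected to $G(1,n+1)$}, Bull. London Math. Soc. 37 (2005).
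\bibitem[AS]{AS} E. Arrondo, I. Sols, {\em On congruences of lines in the projective space}, M\'em. Soc. Math. France 50 (1992).
\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, {\em On the dimension of secant varieties}, J. Eur. Math. Soc. 12 (2010); arXiv:0812.1904.
\bibitem[De]{De} O. Debarre, {\em Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. 118 (1996); arXiv:alg-geom/9503020.
\bibitem[FH]{FH} W. Fulton, J. Hansen, {\em A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979).
\bibitem[GH]{GH} P. Griffiths, J. Harris, {\em Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[Lo]{Lo} L. Lov\'asz, {\em Selecting independent lines from a family of lines in a space}, Acta Sci. Math. (Szeged) 42 (1980).
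\bibitem[MaT]{MaT} S. Marchesi, A. Tocino, {\em Homemade Algebraic Geometry. Celebrating Enrique Arrondo's 60th birthday}, arXiv:2403.19064.
\bibitem[MeT]{MeT} E. Mezzetti, O. Tommasi, {\em On projective varieties of dimension $n+k$ covered by $k$-spaces}, Illinois J. Math. 46 (2002).
\bibitem[Z]{Z} F. L. Zak, {\em Tangents and secants of algebraic varieties}, Transl. Math. Monographs 127, Amer. Math. Soc., 1993.
\end{thebibliography}
\end{document}
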